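\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title[Optimal gradient remainders in Rellich inequalities]{Optimal gradient remainders in $L^p$ Rellich inequalities on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best improvement of the weighted $L^p$ Rellich inequality by an $L^p$ gradient term, in the class of manifolds with a weight satisfying $|\nabla\rho|=1$ and $\Delta\rho\ge C/\rho$. It is explicit for $1<p\le2$, and there is none for $p>2$. Optimality is proved with $C=n-1$ on Cartan--Hadamard manifolds of each dimension $n\ge3$. We deduce sharp $L^p$ Hardy--Rellich inequalities for nonradial functions on $\Hn$ and $\R^n$.
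\end{abstract}
\maketitle

\section{Introduction}
For $p>1$, $n>2p$ and $\phi\in C_c^\infty(\R^n\setminus\{0\})$, the Rellich inequality with its sharp constant reads \cite{DH}
\begin{equation}\label{R}
\int_{\R^n}|\Delta\phi|^pdx\ge\Big(\frac{n(p-1)(n-2p)}{p^2}\Big)^p\int_{\R^n}\frac{|\phi|^p}{|x|^{2p}}dx .
\end{equation}
In view of the weighted Hardy inequality, a stronger statement is the Hardy--Rellich inequality
\begin{equation}\label{HR}
\int_{\R^n}|\Delta\phi|^pdx\ge\Big(\frac{n(p-1)}{p}\Big)^p\int_{\R^n}\frac{|\nabla\phi|^p}{|x|^{p}}dx .
\end{equation}
Tertikas and Zographopoulos \cite{TZ} proved \eqref{HR} for $p=2$ and $n\ge5$. For $p\ne2$ it is known for radial functions (see \cite{Mu}), and Calder\'on--Zygmund theory gives it for all functions with an unspecified constant. We know of no earlier proof of \eqref{HR} for nonradial functions when $p\ne2$.

On a Riemannian manifold $M$ one replaces $|x|$, following Carron \cite{C}, by a function $\rho\ge0$ with
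\begin{equation}\label{hyp}
|\nabla\rho|=1,\qquad \Delta\rho\ge C/\rho .
\end{equation}
Kombe and \"Ozaydin \cite[Theorem 2.4]{KO1} showed that, for $3-C<\alpha<2$ and $1<q<2$,
\begin{equation}\label{KO}
\begin{aligned}
\int_M\rho^\alpha|\Delta\phi|^2dV\ge{}&\frac{(C+\alpha-3)^2(C-\alpha+1)^2}{16}\int_M\rho^{\alpha-4}\phi^2dV\\
&+c\Big(\int_M|\nabla\phi|^q\rho^{q(\alpha-2)/2}dV\Big)^{2/q},
\end{aligned}
\end{equation}
where $c>0$ depends on a bounded domain containing the support of $\phi$. In \cite[Theorem 3.1]{KO2} they obtained the weighted analogue of \eqref{HR} for $p=2$ and $\frac{7-C}{3}<\alpha<2$. For $\alpha=0$ and $C=n-1$ this requires $n>8$.

Since then, $L^p$ Rellich inequalities with logarithmic, curvature or exact remainders have been found in various settings, e.g.\ \cite{B}, \cite{YSK}, \cite{N}, \cite{SYZ}. The sharp comparisons between $\Delta\phi$ and the full gradient in \cite{KR}, \cite{BGR}, \cite{FKK} all have $p=2$. Farkas, Kaj\'ant\'o and Krist\'aly \cite[remarks after Theorem 3.2]{FKK} point out that their convexity method does not relate $|\Delta\phi|^p$ to $|\nabla\phi|^p$ for other $p$.

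Our first aim is to find the best gradient improvement that \eqref{hyp} allows, for every $1<p<\infty$ and every power weight (Theorems \ref{main} and \ref{opt}). It implies \eqref{KO}, and extends it to $1<p\le2$, to the largest possible range of $\alpha$, and to the endpoint $q=p$ with a logarithmic weight. As an example, the largest $H$ such that $\|\Delta\phi\|_p\ge H\|\nabla\phi/\rho\|_p$ on all Cartan--Hadamard manifolds of dimension $n>2p$, with $\rho$ the distance from a point, is
\[
H=\begin{cases}
n(p-1)/p, & 1<p\le2,\quad n\ge4p,\\
2(p-1)\sqrt{2(n-2p)/p}, & 1<p\le 2,\quad n<4p,\\
0,& p>2 .
\end{cases}
\]
So \eqref{HR} holds for $1<p\le2$ and $n\ge4p$. For $p=2$ we see that the Euclidean constant $n^2/4$ fails on some Cartan--Hadamard manifolds when $n=5,6,7$, and that the correct constant for this class is then $4(n-4)$.

Our second aim concerns the model spaces. On $\Hn$ we obtain the sharp $L^p$ Hardy--Rellich inequality with an explicit curvature term. On $\R^n$ we go past $p=2$: in large dimensions, \eqref{HR} is true for $2<p\le2.9$ and false for $p\ge5$. For these two particular spaces we do not determine the best constant for all values of the parameters.

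\section{Optimal Rellich inequalities on Riemannian manifolds}
Let $M$ be a complete noncompact Riemannian manifold and let $\rho\ge0$ be locally Lipschitz. We assume \eqref{hyp} on $M\setminus\rho^{-1}\{0\}$, the first condition almost everywhere and the second in the sense of distributions. For $1<p<\infty$ and $\alpha\in\R$ put
\[
a=\frac{C+1+\alpha-2p}{p},\qquad b=\frac{(p-1)(C+1)-\alpha}{p},\qquad \sigma=\alpha+2-2p .
\]
Then $a+b=C-1$ and $\sigma=(p-1)a-b$. Unless stated otherwise we assume that $a,b>0$, that is,
\begin{equation}\label{range}
2p-C-1<\alpha<(p-1)(C+1).
\end{equation}
Throughout, $\phi\in C_c^\infty(M\setminus\rho^{-1}\{0\})$ is real valued and not identically zero. We write
\[
I_0=\int_M\rho^{\alpha}\frac{|\phi|^p}{\rho^{2p}}dV,\quad
I_1=\int_M\rho^{\alpha}\frac{|\nabla\phi|^p}{\rho^p}dV,\quad
I_2=\int_M\rho^{\alpha}|\Delta\phi|^pdV,
\]
and
\[
t=t(\phi)=(I_1/I_0)^{1/p},\qquad \lambda=\lambda(\phi)=(I_2/I_0)^{1/p}.
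\]
In this notation the Hardy inequality is $t\ge a$ and the Rellich inequality is $\lambda\ge ab$. With $\sigma_+=\max\{\sigma,0\}$, define
\[
\Phi(t)=\begin{cases}
ab+(p-1)(t^2-a^2)-\sigma_+(t-a),&1<p\le2,\\
ab,&p>2.
\end{cases}
\]

\begin{theorem}\label{main}
Under the assumptions \eqref{hyp} and \eqref{range}, every $\phi$ satisfies
\[
t(\phi)\ge a\qquad\text{and}\qquad \lambda(\phi)\ge\Phi(t(\phi)).
\]
\end{theorem}

The proof combines two known devices. The multiplier is the one used for \eqref{R} in \cite{DH}. The step \eqref{holder} is a weighted form of an argument for the inequality $\|\nabla\phi\|_p^2\le c_p\|\phi\|_p\|\Delta\phi\|_p$, $p\le2$, of Coulhon and Duong \cite{CD}; see also \cite{HMRV}.

\begin{proof}
Set
\[
P=-\int_M\rho^{\sigma-1}|\phi|^{p-2}\phi\,\nabla\phi\cdot\nabla\rho\,dV,\qquad
E=\int_{M}\rho^\sigma|\phi|^{p-2}|\nabla\phi|^2dV .
\]
Integrals containing $|\phi|^{p-2}$ are taken over $\{\phi\ne0\}$. Recall that $\nabla\phi=0$ a.e.\ on $\{\phi=0\}$.

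Testing $\Delta\rho\ge C/\rho$ with the nonnegative Lipschitz function $\rho^{\sigma-1}|\phi|^p$ gives $pP\ge(C+\sigma-1)I_0=paI_0$. Together with the H\"older and Cauchy--Schwarz inequalities this yields
\begin{equation}\label{P}
aI_0\le P\le tI_0,\qquad P^2\le EI_0 .
\end{equation}
Next we have
\begin{equation}\label{green}
(p-1)E-\sigma P=-\int_M\rho^\sigma|\phi|^{p-2}\phi\,\Delta\phi\,dV\le\lambda I_0 .
\end{equation}
The inequality is H\"older's, and the equality is an integration by parts. To justify it for $p<2$, multiply $\Delta\phi$ by $\rho^\sigma g_\epsilon(\phi)$, where
\[
g_\epsilon(s)=(p-1)\int_0^s(z^2+\epsilon)^{(p-2)/2}dz .
\]
We have $|g_\epsilon(s)|\le|s|^{p-1}$, and $g_\epsilon'(s)$ increases to $(p-1)|s|^{p-2}$ as $\epsilon\downarrow0$. Monotone and dominated convergence give \eqref{green} and show that $E<\infty$.

Let $m=P/I_0\in[a,t]$. For every $p>1$, \eqref{P} and \eqref{green} give
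\[
\lambda\ge m\big((p-1)m-\sigma\big)\ge ab .
\]
If $p\le2$, then on $\{\phi\ne0\}$ we write
\[
\rho^{\alpha-p}|\nabla\phi|^p=\big(\rho^\sigma|\phi|^{p-2}|\nabla\phi|^2\big)^{p/2}\big(\rho^{\sigma-2}|\phi|^p\big)^{1-p/2},
\]
and H\"older's inequality gives
\begin{equation}\label{holder}
I_1\le E^{p/2}I_0^{1-p/2},\qquad\text{that is,}\qquad E\ge t^2I_0 .
\end{equation}
Hence
\[
\lambda\ge(p-1)t^2-\sigma m\ge(p-1)t^2-\sigma a-\sigma_+(t-a).
\]
The right side is $\Phi(t)$, because $-\sigma a=ab-(p-1)a^2$.
\end{proof}

We next put the improvement in the form of a remainder term.

\begin{theorem}[Improved Rellich inequality]\label{imp}
Let $1<p\le2$, assume \eqref{hyp} and \eqref{range}, and let $B=b^{p-1}\big(2(p-1)a-\sigma_+\big)$. Then $B>0$ and
\begin{equation}\label{deficit}
I_2-(ab)^pI_0\ge B\,(I_1-a^pI_0).
\end{equation}
If $\rho\le R$ on the support of $\phi$ and $X=1/\log(eR/\rho)$, then also
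\begin{equation}\label{log}
I_2-(ab)^pI_0\ge\frac{p^{p-1}a^{p-2}B}{2(1+ap)^p}\int_M\rho^{\alpha-p}X^2|\nabla\phi|^pdV .
\end{equation}
\end{theorem}

\begin{proof}
Since $\sigma_+<(p-1)a$, we have $B>0$. Put $D=E-a^2I_0$ and $Q=p(P-aI_0)\ge0$. Expanding the square,
\begin{equation}\label{square}
0\le\int_M\rho^\sigma|\phi|^{p-2}\Big|\nabla\phi+\frac{a\phi}{\rho}\nabla\rho\Big|^2dV=D-\frac{2a}{p}Q\le D .
\end{equation}
By \eqref{green}, $(\lambda-ab)I_0\ge(p-1)D-\sigma Q/p$. The convexity of $s\mapsto s^p$ and then \eqref{square} give
\begin{equation}\label{key}
I_2-(ab)^pI_0\ge(ab)^{p-1}\big(p(p-1)D-\sigma Q\big)\ge\frac p2a^{p-2}BD .
\end{equation}
By \eqref{holder} and the concavity of $s\mapsto s^{p/2}$,
\begin{equation}\label{conc}
I_1-a^pI_0\le\frac p2a^{p-2}D .
\end{equation}
This proves \eqref{deficit}.

Now let $A=a+X/p$, and note that $\rho\nabla X=X^2\nabla\rho$. Expand the square in \eqref{square} with $A$ in place of $a$, and estimate the cross term by testing \eqref{hyp} with $A\rho^{\sigma-1}|\phi|^p$. The result is
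\[
E\ge\int_M\Big(2aA-A^2+\frac{2X^2}{p^2}\Big)\rho^{\sigma-2}|\phi|^pdV .
\]
The bracket equals $a^2+X^2/p^2$, so $\int_MX^2\rho^{\sigma-2}|\phi|^pdV\le p^2D$. Since $X\le1$, \eqref{square} and the triangle inequality in $L^2$ now give
\[
\int_MX^2\rho^\sigma|\phi|^{p-2}|\nabla\phi|^2dV\le(1+ap)^2D .
\]
Repeating \eqref{holder} for the measure $X^2dV$, we get
\[
\int_M\rho^{\alpha-p}X^2|\nabla\phi|^pdV\le(1+ap)^pp^{2-p}D .
\]
Together with \eqref{key} this is \eqref{log}.
\end{proof}

The weight $X^2$ comes from the Euclidean results of \cite{BFT} and \cite{TZ}. Suppose that $\phi$ is supported in a bounded domain $\Omega$ with $1/\rho\in L^1(\Omega)$, as is implicit when \eqref{hyp} is assumed on all of $M$. Then all powers of $1/X$ are integrable on $\Omega$. By \eqref{log} and H\"older's inequality,
\[
I_2\ge(ab)^pI_0+c\Big(\int_\Omega|\nabla\phi|^q\rho^{q(\alpha-p)/p}dV\Big)^{p/q},\qquad 1\le q<p\le2,
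\]
with $c>0$ independent of $\phi$. The case $p=2$, $\alpha<2$ is \eqref{KO}.

\begin{corollary}[$L^p$ Hardy--Rellich inequality]\label{cor}
Let $1<p\le2$ and assume \eqref{hyp} and \eqref{range}. Then
\[
\int_M\rho^\alpha|\Delta\phi|^pdV\ge H^p\int_M\rho^{\alpha}\frac{|\nabla\phi|^p}{\rho^p}dV,
\]
where $H=b$ if $b\le2(p-1)a$, and $H=2\sqrt{(p-1)a|\sigma|}$ otherwise.
\end{corollary}

\begin{proof}
We check that $H=\min_{t\ge a}\Phi(t)/t$. If $\sigma\ge0$, then $\Phi(t)/t=(p-1)t-\sigma$, with minimum $b$ at $t=a$. If $\sigma<0$, then $\Phi(t)/t=(p-1)t+a|\sigma|/t$. Its critical point $\sqrt{a|\sigma|/(p-1)}$ exceeds $a$ exactly when $b>2(p-1)a$.
\end{proof}

For $p=2$ and $\alpha<2$, both values of $H$ occur as lower bounds in \cite[Theorem 3.1 and its proof]{KO2}. We now show that every point of the graph of $\Phi$ is approached, even under nonpositive curvature.

\begin{theorem}\label{opt}
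Let $n\ge3$, $C=n-1$, $1<p<\infty$, and assume \eqref{range}. For each $\tau\ge a$ there are an $n$-dimensional Cartan--Hadamard manifold $M$, a point $o\in M$ and functions $\phi_j\in C_c^\infty(M\setminus\{o\})$ such that, with $\rho=\operatorname{dist}(o,\cdot)$,
\[
t(\phi_j)\to\tau,\qquad\lambda(\phi_j)\to\Phi(\tau).
\]
For $p\le2$ the constants $B$ in \eqref{deficit} and $H$ in Corollary \ref{cor} are the best possible in this class. For $p>2$ the manifold can be chosen to depend only on $n$ and $p$, and on it $\inf_\phi I_2/I_1=0$.
\end{theorem}

\begin{proof}
Such manifolds satisfy \eqref{hyp} by the Laplacian comparison theorem. Fix a nonzero $\chi\in C_c^\infty((0,1))$.

\smallskip
\emph{The case $p\le2$.} Let $\gamma\ge1$ and $\beta\ge0$, with $\gamma=1$ or $\beta=0$, and put $\kappa=p\beta/(n-2)$. Take a smooth, positive, convex $f$ on $\R$ with $f(r)=r^\gamma$ for $r\ge1$. For instance, let $f(1)=1$ and $f'=\gamma r^{\gamma-1}\vartheta$, where $\vartheta$ is smooth and nondecreasing, vanishes for $r\le1-\frac1{2\gamma}$ and equals $1$ for $r\ge1$. Give $M=\R\times\R\times\R^{n-2}$ the metric
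\[
dr^2+f(r)^2\big(ds^2+e^{2\kappa s}|dy|^2\big),
\]
and let $o$ be the origin. The fibre is complete with constant curvature $-\kappa^2$. Hence $M$ is complete, and its sectional curvatures are convex combinations of $-f''/f$ and $-(\kappa^2+f'^2)/f^2$ (see \cite{BO}). Thus $M$ is a Cartan--Hadamard manifold.

For $r>1$ we have $dV=r^{\gamma(n-1)}e^{p\beta s}dr\,ds\,dy$ and
\[
\Delta=\partial_r^2+\frac{\gamma(n-1)}{r}\partial_r+r^{-2\gamma}\big(\partial_s^2+p\beta\,\partial_s+e^{-2\kappa s}\Delta_y\big).
\]
Let $m=a+(\gamma-1)(n-1)/p$, so that $\gamma(n-1)-1=pm-\sigma$. The function $u=r^{-m}e^{-\beta s}$ satisfies
\begin{equation}\label{model}
\begin{gathered}
r|\nabla u|=\sqrt{m^2+\beta^2}\;u,\qquad
-r^2\Delta u=\big((p-1)(m^2+\beta^2)-\sigma m\big)u,\\
r^{\alpha-2p}u^p\,dV=r^{-1}dr\,ds\,dy .
\end{gathered}
\end{equation}
If $\sigma\le0$, choose $\gamma=1$ and $\beta=\sqrt{\tau^2-a^2}$. If $\sigma>0$, choose $\beta=0$ and $\gamma$ such that $m=\tau$. In both cases $r|\nabla u|=\tau u$ and $-r^2\Delta u=\Phi(\tau)u$.

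Put $\phi_j=u\chi_j$, where
\[
\chi_j=\chi\Big(\frac{\log r-T_j}{j}\Big)\,\chi\Big(\frac sj\Big)\prod_{i=1}^{n-2}\chi\Big(\frac{y_i}{j}\Big).
\]
For $r\ge1$ and $(s,y)$ in a fixed compact set, $r\le\rho\le r+O(1)$. So we can take $T_j>0$ so large that $1\le\rho/r\le1+1/j$ on the support of $\chi_j$. On this support $r>1$ and $s>0$, whence $r|\nabla\chi_j|+r^2|\Delta\chi_j|=O(1/j)$ uniformly. Therefore
\[
r|\nabla\phi_j|=\big(\tau|\chi_j|+O(1/j)\big)u,\qquad
-r^2\Delta\phi_j=\big(\Phi(\tau)\chi_j+O(1/j)\big)u .
\]
By the last formula in \eqref{model},
\[
j^{-n}(I_0,I_1,I_2)\longrightarrow\|\chi\|_p^{np}\,\big(1,\tau^p,\Phi(\tau)^p\big),
\]
as required. The optimality of $H=\min\Phi(\tau)/\tau$ follows. Any constant admissible in \eqref{deficit} is at most $(\Phi(\tau)^p-(ab)^p)/(\tau^p-a^p)$, which tends to $b^{p-1}\Phi'(a)=B$ as $\tau\downarrow a$.

\smallskip
\emph{The case $p>2$.} We use a smoothed cone of large angle. Such cones were used in \cite{MMPV} to disprove unweighted $L^p$ gradient estimates. Fix $L>p/(p-2)$ and let $f(s)=Ls-(L-1)\arctan s$. This function is odd, convex for $s\ge0$, and has $f'(0)=1$. So the plane $\Sigma$ with the metric $ds^2+f(s)^2d\theta^2$, in polar coordinates, is a smooth Cartan--Hadamard surface. Let $M=\Sigma\times\R^{n-2}$, so that $\rho^2=s^2+|y|^2$.

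The function
\[
h=\exp\Big(\int_1^s\frac{dz}{f(z)}\Big)\cos\theta
\]
is harmonic on $\Sigma$. It is smooth at $s=0$, being $s\cos\theta$ times a smooth even function of $s$. As $1/f(s)=1/(Ls)+O(s^{-2})$ at infinity, we have $|h|+s|\nabla h|=O(s^{1/L})$ there.

Let $\psi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $0\ne\zeta\in C_c^\infty(\{1<|y|<2\})$, and put $v_j=h\,\psi(s/j)\,\zeta(y/j)$. The support of $v_j$ has volume $O(j^n)$, and on it
\[
j\le\rho\le3j,\qquad |v_j|+j^2|\Delta v_j|=O(j^{1/L}).
\]
Thus $I_0(v_j)+I_2(v_j)=O(j^{\alpha+n-2p+p/L})$. The region $s\le1$ alone gives $I_1(v_j)\ge c\,j^{\alpha-p+n-2}$ with $c>0$. Hence
\begin{equation}\label{bad}
\frac{I_0(v_j)+I_2(v_j)}{I_1(v_j)}=O(j^{2-p+p/L})\longrightarrow0 .
\end{equation}

Next let $w_j=\rho^{-a}\chi(-1-j^{-1}\log\rho)$, which is supported in $e^{-2j}<\rho<e^{-j}$. On any $n$-dimensional manifold, $\rho\Delta\rho\to n-1$ and the volume density in normal coordinates tends to $1$ as $\rho\to0$. The cutoff computation of the first case therefore gives
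\begin{equation}\label{w}
t(w_j)\to a,\qquad\lambda(w_j)\to ab,
\end{equation}
for every $p>1$. Multiply $w_j$ and $v_j$ by constants so that $I_0(w_j)=1$ and $I_1(v_j)=\tau^p-a^p$. Their supports are disjoint. By \eqref{bad} and \eqref{w}, the functions $\phi_j=w_j+v_j$ satisfy $t(\phi_j)\to\tau$ and $\lambda(\phi_j)\to ab$.
\end{proof}

The range \eqref{range} cannot be enlarged in this class. Outside it we have $ab\le0$. The first construction, with $\gamma=1$, works for every $p>1$ and gives $t\to\sqrt{a^2+\beta^2}$ and $\lambda\to|ab+(p-1)\beta^2|$. Letting $\beta^2\downarrow-ab/(p-1)$ makes both $\lambda$ and $\lambda/t$ arbitrarily small.

\section{Sharp Hardy--Rellich inequalities on $\Hn$ and $\R^n$}
In this section $n\ge3$, $C=n-1$ and $2p-n<\alpha<n(p-1)$, so that
\[
a=\frac{n+\alpha-2p}{p},\qquad b=\frac{n(p-1)-\alpha}{p}.
\]
On $\Hn$ we take for $\rho$ the distance $d$ from the origin, which satisfies $\Delta d=(n-1)\coth d$. We set
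\[
J=(n-1)\int_{\Hn}d^{\alpha-2p}(d\coth d-1)|\phi|^pdV .
\]

\begin{theorem}\label{hyperbolic}
Let $1<p\le2$ and $0\le\mu\le B$. For all $\phi\in C_c^\infty(\Hn\setminus\{0\})$,
\[
I_2\ge\mu I_1+a^p(b^p-\mu)I_0+a^{p-1}\big((p-1)ab^{p-1}+b^p-\mu\big)J .
\]
In particular, if $b\le2(p-1)a$, which for $\alpha=0$ means $n\ge4p$, then
\[
\int_{\Hn}d^\alpha|\Delta\phi|^pdV\ge b^p\int_{\Hn}d^{\alpha}\frac{|\nabla\phi|^p}{d^p}dV+(p-1)a^pb^{p-1}J .
\]
The constant $b^p$ is sharp, even if the last term is omitted.
\end{theorem}

\begin{proof}
Integration by parts shows that the quantity $Q$ in the proof of Theorem \ref{imp} equals $J$. By \eqref{conc} and the first inequality in \eqref{key},
\[
I_2-(ab)^pI_0-\mu(I_1-a^pI_0)\ge\frac p2a^{p-2}\big(2(p-1)ab^{p-1}-\mu\big)D-(ab)^{p-1}\sigma J .
\]
The coefficient of $D$ is nonnegative, and $D\ge2aJ/p$ by \eqref{square}. Substituting $\sigma=(p-1)a-b$ gives the first claim. If $b\le2(p-1)a$, then $b^p\le B$ and we may take $\mu=b^p$. Sharpness follows from \eqref{w}.
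\end{proof}

Lebesgue measure on the Poincar\'e ball is $(2\cosh^2(d/2))^{-n}dV$, so the case $p=2$, $\mu=0$ contains \cite[Theorem 3.2]{KO1}. For $p=2$ a curvature term of this form appears in \cite{KR}, and further results specific to $\Hn$ are in \cite{BGR}.

By Theorem \ref{opt}, a Hardy--Rellich inequality with $p>2$ needs more than \eqref{hyp}. On $\R^n$ we can use weighted identities of Rellich--Pohozaev and Bochner type.

\begin{theorem}\label{euclid}
Let $p>2$, and suppose that for some $0<k\le4(p-1)/p$,
\begin{equation}\label{cond}
\frac{k(n-2)}{p}+b(2a-b)\ge\frac{\big(ka-2(p-2)b\big)^2}{4k}.
\end{equation}
Then for all $\phi\in C_c^\infty(\R^n\setminus\{0\})$,
\[
\int_{\R^n}|x|^\alpha|\Delta\phi|^pdx\ge b^p\int_{\R^n}|x|^{\alpha-p}|\nabla\phi|^pdx,
\]
and the constant $b^p$ is sharp.
\end{theorem}

\begin{proof}
Sharpness follows from \eqref{w}. Let $r=|x|$ and $\delta=\alpha-p$, so that
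\[
n+\delta=p(a+1),\qquad \delta+1=(p-1)(a+1)-b .
\]
Write $\av{\cdot}$ for the mean with respect to $r^\delta|\nabla\phi|^pdx$. Where $\nabla\phi\ne0$, put
\[
\nu=\frac{\nabla\phi}{|\nabla\phi|},\qquad W=\frac{r\,\nabla^2\phi}{|\nabla\phi|},\qquad h=\operatorname{tr}W .
\]
Decompose $x/r=c\nu+e$ and $W\nu=w\nu+Y$ with $e,Y\perp\nu$, so that $|e|^2=1-c^2$. Since $I_2/I_1\ge\av{|h|^p}\ge\av{h^2}^{p/2}$, it suffices to prove $\av{h^2}\ge b^2$.

As $p>2$, the mean $\av{|W|^2}$ is finite, and the vector fields
\begin{gather*}
r^\delta|\nabla\phi|^p\,x,\qquad r^\delta|\nabla\phi|^{p-2}(x\cdot\nabla\phi)\nabla\phi,\\
r^{\delta+2}|\nabla\phi|^{p-2}\big(\Delta\phi\,\nabla\phi-\nabla^2\phi\,\nabla\phi\big)
\end{gather*}
are $C^1$, with zero divergence where $\nabla\phi=0$. Integrating their divergences gives
\begin{gather}
\av{a+1+cw+Y\cdot e}=0,\label{i1}\\
\av{\delta c^2+1+c(h+(p-1)w)+Y\cdot e}=0,\label{i2}\\
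\av{h^2-|W|^2+(p-2)(hw-w^2-|Y|^2)+(\delta+2)(c(h-w)-Y\cdot e)}=0.\label{i3}
\end{gather}
We introduce quantities that vanish for $\phi=r^{-a}$:
\[
\eta=h-bc,\qquad\xi=w+(a+1)c,\qquad\zeta=\eta-\xi,\qquad Z=Y+e .
\]
Let $S=\av{|e|^2}$ and $T=\av{Z\cdot e}$. Then \eqref{i1} and \eqref{i2} become
\begin{equation}\label{lin}
\av{c\xi}=-aS-T,\qquad \av{c\eta}=(p-1)aS+(p-2)T .
\end{equation}
Consequently
\begin{equation}\label{h2}
\av{h^2}-b^2=\av{\eta^2}+\big(2(p-1)ab-b^2\big)S+2(p-2)bT .
\end{equation}

We have $|W|^2\ge w^2+2|Y|^2+(h-w)^2/(n-1)$ and $h-w=\zeta+(n-1)c$. So the integrand in \eqref{i3} is at most
\[
\big(\zeta+(n-1)c\big)G-p|Y|^2-(\delta+2)Y\cdot e,
\]
where
\[
G=\eta+(p-1)\xi-\frac{\zeta}{n-1}=p\eta-\Big(p-1+\frac1{n-1}\Big)\zeta .
\]
By \eqref{lin}, $(n-1)\av{cG}=-paS-(n+p-2)T$. Also $\av{Y\cdot e}=T-S$ and $\av{|Y|^2}=\av{|Z|^2}-2T+S$. Thus \eqref{i3} implies
\[
(n-2)S+paT+p\av{|Z|^2}\le\av{\zeta G}\le\frac{p^2}{4(p-1)}\av{\eta^2}\le\frac pk\av{\eta^2}.
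\]
Insert this in \eqref{h2} and minimize pointwise in $Z$:
\begin{align*}
\av{h^2}-b^2&\ge k\av{|Z|^2}+\big(ka+2(p-2)b\big)T+\Big(\frac{k(n-2)}p+2(p-1)ab-b^2\Big)S\\
&\ge\Big(\frac{k(n-2)}p+b(2a-b)-\frac{(ka-2(p-2)b)^2}{4k}\Big)S .
\end{align*}
The last expression is nonnegative by \eqref{cond}.
\end{proof}

The choice $k=2(p-2)b/a$ shows that the theorem applies whenever $b\le2a\min\{1,\frac{p-1}{p(p-2)}\}$. This is a nonempty interval of weights $\alpha$ for every $p>2$ and $n\ge3$.

For $\alpha=0$ and $k=4(p-1)/p$, condition \eqref{cond} reads
\[
4p\big((3-p)n^2-4(p-1)n-8\big)\ge\big((2+2p-p^2)n-4p\big)^2 .
\]
It holds, for example, when $p=5/2$ and $n\ge14$. On $2\le p\le2.5$ we have $4p(3-p)\ge5$ and $(2+2p-p^2)^2\le4$. On $2.5\le p\le2.9$ we have $4p(3-p)>1>(2+2p-p^2)^2$. Hence \eqref{HR} holds for each $2<p\le2.9$ once $n$ is large. Our last result shows that some upper bound on $p$ is necessary.

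\begin{theorem}
For each $p\ge5$, inequality \eqref{HR} is false for all sufficiently large $n$. The same is true of its analogue on $\Hn$.
\end{theorem}

\begin{proof}
Let $\alpha=0$, $\omega^2=n(p-1)/p^2$, $\theta=\omega x_1$ and $\phi=e^{-|x|^2/(2p)}\cos\theta$. For $n>2p$, cutting $\phi$ off near $0$ and near infinity changes $I_1$ and $I_2$ arbitrarily little. We compute
\begin{align*}
e^{|x|^2/(2p)}\Delta\phi&=\Big(\frac{|x|^2}{p^2}-\frac np-\omega^2\Big)\cos\theta+\frac{2\omega x_1}{p}\sin\theta,\\
e^{|x|^2/p}\frac{|\nabla\phi|^2}{|x|^2}&=\frac{\cos^2\theta}{p^2}+\frac{\omega^2}{|x|^2}\sin^2\theta+\frac{2\omega x_1}{p|x|^2}\sin\theta\cos\theta .
\end{align*}
Consider the standard Gaussian measure and let $n\to\infty$. Then $|x|^2/n\to1$ in $L^p$, the law of $x_1$ is fixed, and $\theta$ becomes uniformly distributed modulo $2\pi$. The first expression, divided by $n$, is $-2(p-1)p^{-2}\cos\theta+o(1)$ in $L^p$. The second is $p^{-2}(\cos^2\theta+(p-1)\sin^2\theta)+o(1)$ in probability, which suffices for a lower bound on $I_1$. With norms taken on $(0,2\pi)$, we obtain
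\[
\limsup_{n\to\infty}\frac1n\Big(\frac{I_2}{I_1}\Big)^{1/p}
\le\frac{2(p-1)\,\|\cos\|_p}{p\,\big\|(\cos^2+(p-1)\sin^2)^{1/2}\big\|_p}
<\frac{2\sqrt{p-1}}{p}\le\frac{p-1}{p}.
\]
So \eqref{HR} fails for large $n$. The Euclidean quotient $I_2/I_1$ is dilation invariant. Shrinking a compactly supported counterexample towards the origin in normal coordinates therefore gives one on $\Hn$.
\end{proof}

\end{document}
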